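\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The residue formula for singular Riemannian flows]{A short proof of the residue formula for singular Riemannian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prokhorenkov and Richardson expressed the characteristic numbers of a closed
oriented manifold carrying a singular Riemannian flow as sums of residues
along the singular stratum. We give a short, self-contained proof of their
formula. The transverse Levi-Civita connection extends smoothly to the real
blow-up of the stratum. Stokes' theorem then leaves an integral over the
normal sphere bundle, and this is a Gaussian integral in polar coordinates.
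\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem 4.2]{PR}, I. Prokhorenkov and K. Richardson show that the
residue formula of P. Baum and J. Cheeger \cite{BC} for isometric flows
remains true for singular Riemannian flows. They first make the flow isometric
near its singular stratum, then collapse the metric along the leaves, and
finally quote the local calculation of \cite{BC}. Here we prove the same
theorem directly. We keep the given metric throughout and modify only the
connection.

We use the terminology of \cite{Mo} and \cite{PR}. Let $(M,g)$ be a closed,
connected, oriented Riemannian manifold of dimension $2m$. Let $X\not\equiv0$
be a smooth vector field, $\mathcal F$ the partition of $M$ into its orbits,
and $\Sigma$ its zero set. Then $(M,\mathcal F,g)$ is a \textbf{singular
Riemannian flow}, and $X$ is a \textbf{transverse Killing vector field}, when
\begin{equation}\label{R}
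\text{a geodesic orthogonal to $X$ at one point is orthogonal to $X$
everywhere.}
\end{equation}
The \textbf{singular stratum} $\Sigma$ is then a compact submanifold
\cite[Proposition 6.3]{Mo}, whose components $\Sigma_j$ have positive
codimension. The field is \textbf{nondegenerate} if its derivative induces an
automorphism of the normal bundle $N$ of $\Sigma$. We assume \eqref{R} and
nondegeneracy from now on; these are the hypotheses of \cite{PR}.

The result is Theorem \ref{main}. It states that the characteristic number
given by an invariant polynomial $\phi$ is
\[
\phi(M)=\sum_j\frac{\phi(\Lambda_X)}{\chi(\Lambda_X^\nu)}[\Sigma_j],
\]
where $\Lambda_X$ is the normalized linearization of $X$ along $\Sigma$,
$\Lambda^\nu_X$ is its normal part, and $\chi$ is the Pfaffian. In Section 2
we differentiate \eqref{R} twice and find that $\Lambda_X$ is parallel. In
Section 3 we use a connection whose top-degree characteristic forms vanish
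identically to move the computation to the normal sphere bundle. Section 4
evaluates the resulting integral. Beyond Chern--Weil theory, we need only the
description of the Levi-Civita connection on the base of a Riemannian
submersion. In particular we do not use the ingredients of the original proof:
Molino's homothety lemma, the classification of Riemannian flows on spheres
\cite{GG}, the study of leaf closures, the patching of bundle-like metrics,
the curvature estimates of \cite{Ca}, or the residue calculation of \cite{BC}.
The tubular neighborhood theorem \cite[Theorem 2.7]{PR} is neither needed nor
reproved.

Some history will explain where the methods come from. For Killing fields the
formula is due to R. Bott \cite{Bo} when the zeros are isolated, and to
M. Atiyah and I. Singer \cite{AS} and Baum and Cheeger \cite{BC} in general.
The connection $D$ of Section 3 and its transgression form belong to Bott's
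method. Lemma \ref{interior} is the vanishing principle for Riemannian
foliations of J. Pasternack \cite{Pa}. Residues were derived from vanishing
theorems by Baum and Bott \cite{BB}, and, for the normal bundle of a Riemannian
foliation, by C. Lazarov and Pasternack \cite{LP} and X. Mei \cite{Me}.
Transgression on a sphere bundle goes back to S. S. Chern \cite{Ch}, and the
Gaussian integral of Section 4 is the familiar one from equivariant
localization \cite[Section 7.2]{BGV}. Two-jets along a zero set were studied
for conformal fields by A. Derdzinski \cite{De}. What we add is the two-jet
argument of Lemma \ref{jet} and the extension to the blow-up in
Lemma \ref{extend}, which let these classical methods work without a Killing
field.

\section{Structure of the vector field along the singular stratum}

\subsection{The first two derivatives}

Let $\nabla$ be the Levi-Civita connection and $R$ its curvature. Let $A$ be
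the skew-symmetric part of the endomorphism $u\mapsto\nabla_uX$ of $TM$.
Differentiating \eqref{R} along the geodesic with initial velocity $u$ gives
\begin{equation}\label{R1}
\langle\nabla_uX,u\rangle=0\qquad\text{whenever }u\perp X .
\end{equation}
At a zero of $X$ this applies to every $u$, so $A=\nabla X$ along $\Sigma$.
There $A$ vanishes on $T\Sigma$ and, by nondegeneracy, restricts to an
automorphism $A^\nu$ of $N=T\Sigma^\perp$. Hence $N$ has even rank. We
multiply $X$ by a positive function, which does not affect the hypotheses, so
that $\operatorname{tr}A^2=-2$ on $\Sigma$.

For $p\in\Sigma$ and $u,v\in T_pM$, put $H(v,u)=\nabla^2_{v,u}X$. This is
symmetric, because $R(v,u)X_p=0$.

\begin{lemma}\label{jet}
The form $H$ takes values in $N$, and $A$ is parallel along $\Sigma$.
\end{lemma}

\begin{proof}
Fix $p\in\Sigma$ and $\tau\in T_p\Sigma$. The endomorphism
$B=\nabla_\tau A=H(\tau,\cdot)$ is skew-symmetric. Let $v\in T_pM$ satisfy
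$Av\ne0$. Along the geodesic $\exp(tv)$ we have $X=tW(t)$, with $W$ smooth and
$W(0)=Av$. So any $u\perp Av$ extends, for small $t$, to a smooth field
$u(t)\perp X$. Differentiate \eqref{R1} for $u(t)$ at $t=0$. The two terms
containing $u'(0)$ cancel because $A$ is skew, leaving
$\langle H(v,u),u\rangle=0$. The hyperplane $(Av)^\perp$ contains $\tau$, so
polarization gives
\begin{equation}\label{R2}
\langle Bv,u\rangle+\langle H(v,u),\tau\rangle=0
\qquad\text{for all }u\perp Av .
\end{equation}
Taking $u=v$, we get $\langle H(v,v),\tau\rangle=0$ for a dense set of $v$.
Since $H$ is symmetric and $\tau$ is arbitrary, $H$ takes values in $N_p$.

Thus $B$ has image in $N_p$ and, being skew, vanishes on $T_p\Sigma$.
Moreover \eqref{R2} now says that $Bv\in\mathbb R\,Av$. Every nonzero vector
of $N_p$ is therefore an eigenvector of $(A^\nu)^{-1}B$, and so $B=cA$ for a
scalar $c$. Finally $0=\tau(\operatorname{tr}A^2)=2\operatorname{tr}(AB)=-4c$.
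\end{proof}

It follows that $\nabla$ preserves $T\Sigma=\ker A$ and
$N=\operatorname{im}A$ along $\Sigma$, and that the curvature $R^\nu$ of $N$
commutes with $A^\nu$.

\subsection{The blow-up}

Let $S$ be the unit sphere bundle of $N$. For small $\varepsilon>0$, attach
$S\times[0,\varepsilon)$ to $M\setminus\Sigma$ by the map
$(v,r)\mapsto\exp(rv)$, $r>0$. The result is a compact oriented manifold
$\widehat M$ with boundary $S$, together with a smooth map
$\beta:\widehat M\to M$. We give $S$ the boundary orientation. We put
$E=\beta^*TM$ and keep the symbols $X,A,\nabla,R$ for the pullbacks to $E$.
Over $S$, the bundle $E$ has a tautological section $v$, the endomorphism $A$
is parallel, and $R$ is pulled back from $\Sigma$.

\begin{lemma}\label{extend}
The unit field $U=X/|X|$ and the one-form
$\theta=\langle X,\cdot\rangle/|X|^2$ on $M\setminus\Sigma$ extend to a smooth
section of $E$ and a smooth one-form on $\widehat M$. Their restrictions to
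$S$ are
\begin{equation}\label{bdry}
U=\frac{Av}{|Av|},\qquad \theta=\frac{\langle Av,\nabla v\rangle}{|Av|^2}.
\end{equation}
\end{lemma}

\begin{proof}
On the collar, $X=rW$ with $W$ smooth and $W=Av\neq0$ on $S$. This proves the
claim for $U$. Next consider the smooth one-form $\langle X,d\beta\rangle$. It
vanishes on $\partial_r$ by \eqref{R}. Let $\xi\in T_vS$ project to
$\tau\in T\Sigma$. In a parallel frame along $r\mapsto\exp(rv)$,
\[
X=rAv+\tfrac12r^2H(v,v)+O(r^3),\qquad
d\beta(\xi)=\tau+r\nabla_\xi v+O(r^2),
\]
the second expansion holding because $\nabla$ is torsion-free. Both $Av$ and
$H(v,v)$ are orthogonal to $\tau$, the latter by Lemma \ref{jet}. Hence
\[
\langle X,d\beta(\xi)\rangle=r^2\langle Av,\nabla_\xi v\rangle+O(r^3).
\]
So $\langle X,d\beta\rangle$ is $r^2$ times a smooth form, and we may divide
it by $|X|^2=r^2|W|^2$.
\end{proof}

\section{Modification of the connection and localization}

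Let $\phi$ be an $\mathrm{SO}(2m)$-invariant symmetric $m$-linear form on
$\mathfrak{o}(2m)$, and write $\phi(Y)=\phi(Y,\dots,Y)$. For a metric
connection $C$ on $E$ with curvature $R^C$, put
$I(C)=\int_{\widehat M}\phi(R^C)$. Note that $I(\nabla)=\int_M\phi(R)$. If $b$
is a one-form with values in skew endomorphisms of $E$, the Chern--Weil
transgression formula and Stokes' theorem give
\begin{equation}\label{trans}
I(C+b)-I(C)=m\int_S\int_0^1\phi\big(b,R^{C+tb},\dots,R^{C+tb}\big)\,dt .
\end{equation}

By Lemma \ref{extend}, the following are smooth metric connections on all of
$\widehat M$:
\[
D=\nabla-\theta A,\qquad D^0=D+b,\quad\text{where }
b\,w=\langle w,DU\rangle\,U-\langle w,U\rangle\,DU .
\]
If $P$ denotes orthogonal projection onto $U^\perp$, then $D^0U=0$, and
$D^0Y=P\,DY$ for sections $Y$ of $U^\perp$.

\subsection{Vanishing in the interior}

\begin{lemma}\label{interior}
$I(D^0)=0$.
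\end{lemma}

\begin{proof}
A flow box in $M\setminus\Sigma$ gives a submersion $f$ onto a manifold $V$ of
dimension $2m-1$, whose fibers are segments of orbits. Let $Y,Y'\perp X$ be
the lifts of vector fields $\bar Y,\bar Y'$ on $V$. Then $[X,Y]$ is a multiple
of $X$, so $X|Y|^2=2\langle\nabla_YX,Y\rangle=0$ by \eqref{R1}. Thus $f$ is a
Riemannian submersion for a metric on $V$. For such a map, the Koszul formula
shows that $P\nabla_{Y'}Y$ is the lift of $\nabla^V_{\bar Y'}\bar Y$, where
$\nabla^V$ is the Levi-Civita connection of $V$ \cite[Lemma 1]{ON}. Also
$PAY=P\nabla_YX$, by polarization of \eqref{R1}. As $\theta(Y')=0$ and
$\theta(X)=1$, we obtain
\[
D^0_{Y'}Y=P\nabla_{Y'}Y,\qquad
D^0_XY=P(\nabla_XY-\nabla_YX)=P[X,Y]=0 .
\]
So on the flow box $D^0$ is the sum of the trivial connection on $\mathbb RU$
and $f^*\nabla^V$. Therefore $\phi(R^{D^0})$ is the pullback of a $2m$-form on
$V$, and it is zero.
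\end{proof}

\subsection{Computation on the boundary}

Since $A$ is parallel over $S$, we have
\begin{equation}\label{curv}
R^{\nabla-t\theta A}=R-t\,d\theta\,A\qquad\text{on }S .
\end{equation}

\begin{lemma}\label{boundary}
$I(D)=I(D^0)$.
\end{lemma}

\begin{proof}
Let $Z$ be the nowhere zero vertical field on $S$ that generates the flow
$v\mapsto e^{tA}v$. By \eqref{bdry}, $\theta(Z)=1$ and $\nabla_ZU=AU$, so
$\iota_ZDU=0$. The flow preserves $\theta$, because $e^{tA}$ is a parallel
isometry commuting with $A$. Hence $\iota_Zd\theta=0$, and $\iota_ZR^D=0$ by
\eqref{curv}. Now $b$ and
\[
R^{D+tb}=R^D+t\,Db+t^2\,b\wedge b
\]
are polynomial expressions in $U$, $DU$ and $R^D$, since $D(DU)=R^DU$. They
are thus annihilated by $\iota_Z$, and so is the integrand of \eqref{trans}
for $C=D$. A form of top degree on $S$ with this property vanishes.
\end{proof}

Below, inverses and exponentials of even forms are expanded as power series
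about their components of degree zero, and an integral picks out the component
of top degree.

\begin{proposition}\label{local}
We have $\displaystyle\int_M\phi(R)=\int_S\frac{\theta}{1+d\theta}\,\phi(A+R)$.
\end{proposition}

\begin{proof}
On $\Sigma$ write $\phi(xA+R)=\sum_ix^i\phi_i$, where $\phi_i$ is a form of
degree $2m-2i$. Differentiation in $x$ gives
$m\,\phi(A,xA+R,\dots,xA+R)=\sum_i i\,x^{i-1}\phi_i$. The two lemmas show that
$I(D)=0$. So \eqref{trans}, applied to $\nabla$ and $-\theta A$, and
\eqref{curv} yield
\[
I(\nabla)=\int_S\theta\int_0^1\sum_{i\ge1}i\,(-t\,d\theta)^{i-1}\phi_i\,dt
=\int_S\theta\sum_{i\ge1}(-d\theta)^{i-1}\phi_i .
\]
The last integrand is the component of degree $2m-1$ of
$\theta(1+d\theta)^{-1}\sum_i\phi_i$.
\end{proof}

\section{Evaluation of the residues}

Fix a component $\Sigma_j$, of codimension $2k$, and let $N_j$ and $S_j$ be
the parts of $N$ and $S$ over it. The Pfaffian is normalized as follows: if
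$Ye_{2i-1}=y_ie_{2i}$ and $Ye_{2i}=-y_ie_{2i-1}$ in a positive orthonormal
basis, then $\chi(Y)=\prod y_i$. The bundle $N_j$ is orientable, since it has
the skew automorphism $A^\nu$. Orient $\Sigma_j$ and $N_j$ so that
$T\Sigma_j\oplus N_j$ has the orientation of $M$.

\begin{lemma}\label{gauss}
For every even form $\omega$ on $\Sigma_j$,
\[
\int_{S_j}\frac{\theta}{1+d\theta}\,\omega
=(-2\pi)^k\int_{\Sigma_j}\frac{\omega}{\chi(A^\nu+R^\nu)} .
\]
\end{lemma}

\begin{proof}
On the total space of $N_j$, with tautological section $v$, put $s=|Av|^2$ and
$\alpha=\langle Av,\nabla v\rangle$. We compute the absolutely convergent
integral $G=\int_{N_j}e^{-s-d\alpha}\,\omega$ in two ways.

First identify the complement of the zero section with $(0,\infty)\times S_j$
by $(s,v/|v|)$. Since $\langle Av,v\rangle=0$, formula \eqref{bdry} gives
$\alpha=s\theta$. Hence
\[
e^{-s-d\alpha}=(1-ds\wedge\theta)\,e^{-s(1+d\theta)} .
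\]
As $s$ increases into $\widehat M$, the orientation is $-ds$ followed by that
of $S_j$. Therefore
\[
G=\int_{S_j}\theta\Big(\int_0^\infty e^{-s(1+d\theta)}\,ds\Big)\omega
=\int_{S_j}\frac{\theta}{1+d\theta}\,\omega .
\]

Next integrate over the fibers. Near a point of $\Sigma_j$, choose a positive
orthonormal frame of $N_j$ whose connection form vanishes at that point, and in
which $A^\nu$ has there the block form above, with entries $y_1,\dots,y_k$.
Because $A$ is parallel, along that fiber
\[
s+d\alpha=2\sum_{i=1}^k y_i\,dv_{2i-1}\wedge dv_{2i}+\langle Qv,v\rangle,
\qquad Q=-A^\nu(A^\nu+R^\nu).
\]
The matrix $Q$ is symmetric, since $A^\nu$ and $R^\nu$ are skew and commute.
Its part of degree zero is positive definite, and its determinant is the
square of $\chi(A^\nu)\chi(A^\nu+R^\nu)$, a form with positive part of degree
zero. The formula $\int e^{-\langle Qv,v\rangle}dv=\pi^k(\det Q)^{-1/2}$
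extends to such $Q$ by Taylor expansion in the nilpotent part. So the fiber
integral of $e^{-s-d\alpha}$ is
\[
(-2)^k\chi(A^\nu)\cdot\frac{\pi^k}{\chi(A^\nu)\,\chi(A^\nu+R^\nu)}
=\frac{(-2\pi)^k}{\chi(A^\nu+R^\nu)} . \qedhere
\]
\end{proof}

It remains to recall the notation of \cite{BC,PR}. Put $K=-R/2\pi$, so that
$\chi(K)$ is the Euler form, and let $\phi(M)=\int_M\phi(K)$. Let
$\widehat\phi(y_1,\dots,y_m)$ be the value of $\phi$ on the block matrix with
entries $y_i$. Along $\Sigma$, the Lie derivative $\mathcal L_X$ acts on $TM$
as the endomorphism $\Lambda_X=-A$. Its eigenvalues are
$\pm\sqrt{-1}\,\lambda_i$ with $\lambda_i\geq0$, and our scaling of $X$ is the
normalization $\sum\lambda_i^2=1$ of \cite{PR}. By Lemma \ref{jet}, the
$\lambda_i$ are constant on $\Sigma_j$, and there is a parallel splitting
\[
TM|_{\Sigma_j}=T\Sigma_j\oplus E_1\oplus\dots\oplus E_l ,
\]
in which $\Lambda_X=\mu_nJ_n$ on $E_n$, for distinct $\mu_n>0$ and parallel
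complex structures $J_n$. List the $\lambda_i$ in the order of this splitting,
and let $a_1,\dots,a_m$ be the corresponding formal roots. That is,
$T\Sigma_j$ has Pontryagin class $\prod(1+a_i^2)$ and Euler class $\prod a_i$,
over $i\le m-k$, and $E_n$ has Chern class $\prod(1+a_i)$, over the indices
with $\lambda_i=\mu_n$.\footnote{The factor $-1/2\pi$ is implicit in
\cite{PR}. The squares appearing there in the definitions of the complex
structures and the Chern roots are misprints.} Define
\[
\phi(\Lambda_X)=\widehat\phi(\lambda_1+a_1,\dots,\lambda_m+a_m),\qquad
\chi(\Lambda_X^\nu)=\prod_{i>m-k}(\lambda_i+a_i).
\]
If $\dim\Sigma_j>0$, we give $N_j$ the complex orientation, and this orients
$\Sigma_j$. If $\Sigma_j$ is a point, we give $N_j$ the orientation of $M$,
and we change the sign of $\lambda_1$ when the complex orientation is the
opposite one.

\begin{theorem}[{\cite[Theorem 4.2]{PR}}]\label{main}
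Let $(M,\mathcal F,g)$ be an oriented singular Riemannian flow on a closed
oriented manifold of dimension $2m$, generated by a nondegenerate transverse
Killing vector field $X$, and let $\Sigma_j$ be the components of its singular
stratum. For every $\mathrm{SO}(2m)$-invariant symmetric form $\phi$ of degree
$m$ on $\mathfrak o(2m)$,
\[
\phi(M)=\sum_j\frac{\phi(\Lambda_X)}{\chi(\Lambda_X^\nu)}[\Sigma_j].
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{gauss} with $\omega=\phi(A+R)$ to each component in
Proposition \ref{local}, and divide by $(-2\pi)^m$. Since
$A+R=-2\pi(\Lambda_X/2\pi+K)$, we get
\[
\phi(M)=\sum_j\int_{\Sigma_j}
\frac{\phi(\Lambda_X/2\pi+K)}{\chi(\Lambda_X^\nu/2\pi+K^\nu)} .
\]
The $j$th quotient is homogeneous of degree $m-k$ in the pair
$(\Lambda_X,K)$, and the component that is integrated has degree $m-k$ in $K$.
We may therefore replace $\Lambda_X/2\pi$ by $\Lambda_X$.

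Over $\Sigma_j$, the connection $\nabla$ reduces to the product of the special
orthogonal group of $T\Sigma_j$ and the unitary groups of the $E_n$. On the Lie
algebra of this group, $Y\mapsto\phi(\Lambda_X+Y)$ is an invariant polynomial.
Its restriction to the standard Cartan subalgebra is
$\widehat\phi(\lambda_1+y_1,\dots,\lambda_m+y_m)$. By Chern--Weil theory, the
closed form $\phi(\Lambda_X+K)$ thus represents the class $\phi(\Lambda_X)$.
In the same way $\chi(\Lambda^\nu_X+K^\nu)$ represents $\chi(\Lambda_X^\nu)$.
\end{proof}

\begin{remark}
For $\phi=\chi$, the quotient is the Euler class of $T\Sigma_j$, so the Euler
characteristics satisfy $\chi(M)=\sum_j\chi(\Sigma_j)$. If $\Sigma$ is empty,
Lemma \ref{interior} alone shows that all characteristic numbers vanish, as is
also known from \cite{Ca}.
\end{remark}

\begin{remark}
The formula for non-orientable flows \cite[Theorem 5.2]{PR} is Theorem
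\ref{main} applied to the double cover $\widetilde M$ that orients the flow,
together with $\phi(\widetilde M)=2\phi(M)$.
\end{remark}

\end{document}
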